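\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{microtype}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{const}[thm]{Construction}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\defi}[1]{\textbf{#1}}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}

\title[Embeddings and immersions by stacking]{Embeddings and immersions of tropical curves by stacking}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Cartwright, Dudzik, Manjunath, and Yao
that an abstract tropical curve with vertices of degree at most $n+1$ has a
smooth embedding in $\RR^n$ if $n \geq 3$, and a nodal immersion if $n=2$. One
construction serves in all dimensions: two kinds of blocks are stacked at
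different heights and joined by vertical segments. No perturbation is needed.
In the plane, every node has multiplicity one, and the number of nodes is at
most quadratic in the number of edges.
\end{abstract}

\maketitle

\section{Introduction}

A tropical curve can be given intrinsically, as a graph with edge lengths, or
extrinsically, as a balanced union of segments and rays in~$\RR^n$. Lattice
length turns a curve of the second kind into one of the first. Cartwright,
Dudzik, Manjunath, and Yao proved that, once infinite edges are attached, every
metric graph arises in this way from a smooth curve~\cite[Thm.~1.1]{cdmy}. The
purpose of this paper is to give a simpler proof of their theorem:

\begin{thm}\label{thm:main}
Suppose that every vertex of the abstract tropical curve~$\Gamma$ has degree at
most~$d$. If $n \geq \max\{3,d-1\}$, then $\Gamma$ has a smooth embedding
in~$\RR^n$. If $d \leq 3$, then $\Gamma$ has an immersion in~$\RR^2$.
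\end{thm}

The bound on $n$ cannot be lowered in general, since a smooth vertex of
degree~$d$ spans $d-1$ dimensions and some trivalent graphs are not planar. The
fewest nodes, counted with multiplicity, in an immersion of~$\Gamma$ is called
its \defi{tropical crossing number}; see~\cite{cape-morrison} for recent work on
this invariant. Our construction also gives the quadratic bound
of~\cite[Thm.~1.2]{cdmy}, in the following explicit form:

\begin{thm}\label{thm:bound}
If $\Gamma$ has $e$ edges and all its vertices have degree at most~$3$, then it
has an immersion with at most $12e(2e+1)$ nodes, each of multiplicity~$1$.
\end{thm}

The order of growth in Theorem~\ref{thm:bound} is optimal
by~\cite[Thm.~1.3]{cdmy}.

The proof in~\cite{cdmy} puts the vertices in a small cube, routes each edge
along a basis of~$\ZZ^n$, and adds a ray at every bend. Unwanted intersections
are then removed by perturbing the vertices. Moving a vertex moves the bends and
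rays of the adjacent edges, so one must track how each possible intersection
depends on the vertices, with separate arguments for $n=2$ and $n\geq 3$. We
avoid this analysis by making all of the curve vertical, except for one block
for each vertex and one for each finite edge. Blocks at very different heights
are disjoint (Lemma~\ref{lem:stack}), and whether a vertical line meets a block
can be read off from the projection to~$\RR^{n-1}$. The only general position
that we need is that, for $n\geq3$, no three points of a certain finite set are
collinear.

Several ingredients come from earlier work. From~\cite{cdmy} we take the ideas
of raising every degree to $n+1$, of keeping the vertices close together
relative to the edge lengths, and of balancing each bend with a ray. Our edges
go up, across, and down, much like those in the isometric embeddings in~$\RR^3$
of Baker and Rabinoff~\cite[Thm.~8.2]{baker-rabinoff}, which are not required to
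be smooth. Gunn and Jell~\cite{gunn-jell} refine those embeddings so as to
separate the unbounded edges too, and they obtain smoothness by adding further
coordinates. In the plane, Carpentier and Medrano Martin del
Campo~\cite{carpentier-medrano} shrink a drawing and lengthen its edges by
rectangular detours, which gives balanced curves that need not be smooth at the
vertices. Finally, giving each edge a height of its own is a familiar device in
three-dimensional graph drawing. Our contribution is a choice of blocks for
which this device keeps the vertices smooth and also controls the rays. The
proof uses no results from these papers.

In Section~\ref{sec:construction}, we recall the definitions, describe the
blocks, and prove Theorems~\ref{thm:main} and~\ref{thm:bound} together. We end
with a remark on the additional properties that are used to realize tropical
curves by algebraic curves.

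\section{Construction of embeddings and immersions}\label{sec:construction}

We begin with the definitions, which are those of~\cite[Sec.~2]{cdmy}.

\begin{defn}
An \defi{abstract tropical curve} is a finite connected graph, with loops and
parallel edges allowed, whose edges have lengths in $(0,\infty]$. Each edge of
length~$\infty$ must end in a vertex of degree~$1$, which is called
\defi{infinite}; the remaining vertices are \defi{finite}. A \defi{tropical
modification} is the result of repeatedly subdividing an edge, undoing a
subdivision, or attaching an infinite edge to a finite vertex. Subdivision
preserves total length, and an edge at an infinite vertex stays infinite.
\end{defn}

\begin{defn}
Let $T \subset \RR^n$ be a finite union of segments and rays. A point of~$T$ is
\defi{smooth} if, near that point, $T$ consists of segments leaving it in
directions $u_0,\dots,u_k \in \ZZ^n$, where $k \geq 1$, the sum of the $u_i$ is
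zero, and $u_1,\dots,u_k$ extend to a basis of~$\ZZ^n$. For $n=2$, a point is a
\defi{node} if, near that point, $T$ is the union of two distinct lines with
primitive directions $u,u' \in \ZZ^2$. Its \defi{multiplicity} is
$\lvert\det(u,u')\rvert$.
\end{defn}

If all points of $T$ are smooth or nodes, then $T$ determines a graph with edge
lengths. A segment from $x$ to $x+\lambda u$, with $u \in \ZZ^n$ primitive and
$\lambda>0$, has length~$\lambda$, each ray is an infinite edge, and the two
branches at each node are separated.

\begin{defn}
Suppose that this graph is isometric to a tropical modification of~$\Gamma$.
Then $T$ is a \defi{smooth embedding} of~$\Gamma$ if all its points are smooth,
and an \defi{immersion} of~$\Gamma$ if $n=2$ and all its points are smooth or
nodes.
\end{defn}

Now fix $n \geq 2$ and write $\RR^n = \RR^{n-1}\times\RR$. We call the last
coordinate the \defi{height} and let $\pi$ be the projection to~$\RR^{n-1}$. Let
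$e_1,\dots,e_n$ be the standard basis and put $e_0=-e_1-\dots-e_n$, so that any
$n$ of the vectors $e_0,\dots,e_n$ form a basis of~$\ZZ^n$. Our curves will
consist of \defi{posts}, which are segments or rays parallel to~$e_n$, and of
the following two kinds of \defi{blocks}, both of which appear in
Figure~\ref{fig:theta}.

\begin{const}\label{const:blocks}
A \defi{base} is a translate of
\begin{equation*}
B = \bigcup_{i=0}^{n-1} \Big( [0,e_i] \cup
\big(e_i + \RR_{\geq 0}(e_i-e_n)\big) \Big).
\end{equation*}
The \defi{joints} of~$B$ are its \defi{center}~$0$ and the points
$e_0,\dots,e_{n-1}$. If a post goes up from each joint, then the outgoing
directions are $e_0,\dots,e_n$ at the center and $-e_i$, $e_i-e_n$, $e_n$ at the
joint~$e_i$. Thus, all the joints become smooth points.

For distinct $a,b\in\ZZ^{n-1}$, let $m \in \ZZ^{n-1}$ be the primitive vector
pointing from $a$ to~$b$. A \defi{crossbar} is a vertical translate of
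\begin{equation*}
C(a,b) = \big[(a,0),(b,0)\big]
\cup \big((a,0)+\RR_{\geq0}(-m,1)\big)
\cup \big((b,0)+\RR_{\geq0}(m,1)\big).
\end{equation*}
The \defi{joints} of $C(a,b)$ are $(a,0)$ and $(b,0)$. If a post goes down from
each joint, then the outgoing directions there are $(\pm m,0)$, $(\mp m,1)$,
$-e_n$. Since $m$ is primitive, the joints again become smooth points.
\end{const}

Note that $B$ lies at heights~$\leq 0$ and $C(a,b)$ at heights~$\geq 0$.
Moreover, $\pi$ maps the $n$ arms of~$B$ bijectively onto the distinct rays
$\RR_{\geq0}\pi(e_i)$, and it maps $C(a,b)$ bijectively onto the line through
$a$ and~$b$. Hence:
\begin{equation}\label{eq:projection}
\parbox{0.82\textwidth}{The map $\pi$ is injective on each block, and the image
is covered by lines which each contain the images of two joints of that block.}
\end{equation}

\begin{figure}
\begin{tikzpicture}[x=0.9cm,y=0.45cm]
\draw[gray] (-1,-1)--(-1,5) (0,0)--(0,3) (1,0)--(1,1)
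            (2,-5)--(2,1) (3,-4)--(3,3) (4,-4)--(4,5);
\draw[thick] (-3.5,-6)--(-1,-1)--(0,0)--(1,0)--(6.5,-5.5);
\draw[thick] (0.75,-7.5)--(2,-5)--(3,-4)--(4,-4)--(6.5,-6.5);
\draw[thick] (-3.5,5.5)--(1,1)--(2,1)--(6.5,5.5);
\draw[thick] (-3.5,6.5)--(0,3)--(3,3)--(6.5,6.5);
\draw[thick] (-3.5,7.5)--(-1,5)--(4,5)--(6.5,7.5);
\foreach \a/\b in {-1/-1,0/0,1/0,2/-5,3/-4,4/-4,1/1,2/1,0/3,3/3,-1/5,4/5}
  \fill (\a,\b) circle (1.8pt);
\node[below] at (0.15,0) {$p_v$};
\node[below] at (3.15,-4) {$p_w$};
\end{tikzpicture}
\caption{An immersion made of two bases and three crossbars, in black, and six
posts, in gray. The dots are the joints.}
\label{fig:theta}
\end{figure}

\begin{ex}
Let $\Gamma$ consist of two vertices $v$ and~$w$, joined by edges of lengths
$10$, $13$, and~$22$. Figure~\ref{fig:theta} shows an immersion of~$\Gamma$,
with bases centered at $p_v=(0,0)$ and $p_w=(3,-4)$ and crossbars at heights
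$1$, $3$, and~$5$. The blocks are disjoint, and each of the nine nodes is a
crossing of a post with a block. Raising a crossbar by~$t$ adds $2t$ to the
length of its edge and changes no other length.
\end{ex}

\begin{lem}\label{lem:stack}
Let $X$ and $Y$ be two bases or two crossbars. Then $X+te_n$ is disjoint
from~$Y$ whenever $\lvert t\rvert$ is sufficiently large.
\end{lem}

\begin{proof}
It is enough to bound the difference in height between points of $X$ and~$Y$
with the same projection. Take a segment or ray of~$X$ and one of~$Y$. On the
intersection~$I$ of their projections, the difference in height is an affine
function, so it is bounded if $I$ is bounded. If $I$ is unbounded, then both are
rays and their projections point the same way. For bases, both then have
direction $e_i-e_n$ with the same~$i$, and for crossbars, both have direction
$(m,1)$ with the same primitive~$m$. So the rays are parallel and the difference
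is constant.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:bound}]
Let $n\geq2$ and let all degrees in $\Gamma$ be at most $n+1$. We are free to
replace $\Gamma$ by a tropical modification. Subdivide each edge once, in such a
way that the resulting finite edges have pairwise distinct lengths; if the edges
are treated in turn, only finitely many points of each must be avoided. Then
attach infinite edges until every finite vertex has degree $n+1$. We will
realize the curve $N\Gamma$, whose lengths are those of~$\Gamma$ multiplied by a
large number~$N$. Scaling $\RR^n$ by $1/N$ then gives the result for~$\Gamma$.

\smallskip
\emph{The bases.}
For each finite vertex~$v$, we choose a base $B+p_v$ with $p_v\in\ZZ^n$. Call
the projections of the joints of these bases \defi{sites}. We require that the
bases be disjoint, that different joints have different sites, and, if $n\geq3$,
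that no three sites be collinear.

The sites of a single base are the vertices and the barycenter of an
$(n-1)$-simplex, so they satisfy these conditions. We add the bases one at a
time. A new site must not equal an old one, which excludes finitely many values
of~$\pi(p_v)$. If $n\geq3$, then a new site must also avoid the lines through
two old sites, and an old site must avoid the lines through two new ones. This
excludes finitely many lines, which cannot cover~$\ZZ^{n-1}$. Having
chosen~$\pi(p_v)$, we use Lemma~\ref{lem:stack} to choose the height of~$p_v$ so
that the new base misses the old ones.

\smallskip
\emph{The crossbars and posts.}
At each finite vertex~$v$, match the $n+1$ ends of edges with the $n+1$ joints
of $B+p_v$ in any way. For an infinite edge, we take as post the entire upward
ray from its joint. For a finite edge~$E$ from $v$ to~$w$, with joints $x$
and~$y$, we take the crossbar $C(\pi(x),\pi(y))+h_Ee_n$, together with the two
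posts rising to it from $x$ and~$y$. The path from $p_v$ to~$x$, up, across,
down to~$y$, and on to~$p_w$ has length $2h_E+c_E$, where $c_E$ does not depend
on~$h_E$. If $\ell_E$ is the length of~$E$ in~$\Gamma$, we therefore set
\begin{equation*}
h_E = (N\ell_E-c_E)/2.
\end{equation*}
As $N\to\infty$, each $h_E$ tends to infinity, and so does
$\lvert h_E-h_F\rvert$ for $E\neq F$, because $\ell_E\neq\ell_F$. Fix $N$ so
large that the crossbars lie above all the bases and, by Lemma~\ref{lem:stack},
are disjoint from each other.

Gluing the blocks and posts at their joints gives $N\Gamma$, subdivided and with
the rays of the blocks attached. This is a tropical modification of~$N\Gamma$.
By Construction~\ref{const:blocks}, its image is smooth except where two pieces
meet without having been glued.

\smallskip
\emph{The intersections.}
The blocks are pairwise disjoint. So are the posts, because there is exactly one
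over each site. It remains to compare a block~$X$ with the post~$P$ over a
site~$a$. If $a$ is the projection of a joint of~$X$, then $P$ is glued to~$X$
at that joint, and by~\eqref{eq:projection} they meet nowhere else. Suppose that
$a$ is not the projection of a joint of~$X$.

If $n\geq3$, then $a\notin\pi(X)$ by~\eqref{eq:projection}, since no three sites
are collinear. Thus $P$ misses~$X$, and we have a smooth embedding.

If $n=2$, then $P$ meets $X$ in at most one point, by~\eqref{eq:projection}.
Such a point is not a joint of~$X$, and it is not an endpoint of~$P$, since
those lie on other blocks. No other block or post passes through it, so it is a
node, and we have an immersion. Every segment and ray of a block has a direction
of the form $(\pm1,k)$ with $k\in\ZZ$, so the node has multiplicity~$1$.

Finally, if the original curve has $e$ edges, then its subdivision has $2e$
edges and at most $2e+1$ vertices. So for $n=2$ there are at most $3(2e+1)$
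posts. Each can cross only the bases other than its own, of which there are at
most~$2e$, and the crossbars, of which there are also at most~$2e$. This gives
at most $12e(2e+1)$ nodes.
\end{proof}

\begin{rmk}
Three further properties are recorded in~\cite[Rmk.~2.8]{cdmy}, for use in
constructing algebraic curves there and in~\cite{cfpu}. Our construction can
supply them as well. If the lengths of~$\Gamma$ are rational, we subdivide at
rational points and take $N$ to be an integer, and then all vertices have
rational coordinates. Only the centers of bases can lie on three or more bounded
edges, and no two centers are adjacent. Lastly, we can make the directions along
each original edge include a basis of~$\ZZ^n$. To do so, subdivide the edge at
$n-1$ points instead of one, still with distinct lengths, and at the $i$th
point~$v$ match one of the two adjacent pieces with the joint $p_v+e_i$. Then
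$e_1,\dots,e_{n-1}$ occur in the bases and $e_n$ occurs in the posts.
\end{rmk}

\end{document}
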